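\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\sF}{\underline{\mathcal F}}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}

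\title[Fuchsian cluster categories]{Fuchsian Cluster Categories and Modules over Weighted Surface Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the indecomposable modules over Jacobian algebras of closed surfaces and over weighted surface algebras, with some exceptions on quivers with at most six vertices. The ground field is algebraically closed of characteristic not $2$. The modules are indexed by closed geodesics in a compact hyperbolic orbifold, each with an indecomposable representation of its stabilizer. For the proof we let the orbifold group act on the continuous Frobenius category of Igusa and Todorov. The closed geodesics form a triangulated subcategory of the equivariant stable category, and the given algebra is, up to its socle, the endomorphism algebra of a cluster tilting object in this subcategory.
\end{abstract}

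\maketitle

\section*{Introduction}

A triangulation of a marked surface $S$ determines a quiver with potential \cite{LF}. Its Jacobian algebra $\Lambda$ is related to the cluster category $\cC_S$ of the surface \cite{Am} by an equivalence
\[
\md\Lambda\simeq\cC_S/[\Sigma T],
\]
where $T$ is a cluster tilting object. When $S$ has boundary, the indecomposable objects are described by curves: see \cite{ABCP}, \cite{BZ} for surfaces without punctures and \cite{QZ}, \cite{AP} for surfaces with punctures. These descriptions rest on the classification of modules over gentle and skewed-gentle algebras. In this paper we treat closed surfaces, where that reduction is not available.

For a closed surface, $\Lambda$ is a symmetric algebra \cite{La}. Geiss, Labardini-Fragoso and Schr\"oer \cite{GLS} proved that it is tame by a deformation argument, which does not produce the modules. Erdmann and Skowro\'nski \cite{ES} proved tameness, again by deformation, for the larger class of \emph{weighted surface algebras}, which is modeled on the algebras of quaternion type \cite{E}. The sphere with four punctures is of tubular type \cite{BG}. For the other closed surfaces, and for weighted surface algebras in general, the classification of the indecomposable modules has to our knowledge remained open.

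We solve this problem over an algebraically closed field of characteristic not $2$. To the algebra we attach a cocompact Fuchsian group $\Ga$. For a Jacobian algebra it is the group of the orbifold in which every puncture is a cone point of order two. Theorem \ref{thm:main} says that the indecomposable nonprojective modules correspond bijectively to the $\Ga$-orbits of pairs
\[
(\la,\rho),\qquad \la\text{ an axis of }\Ga,\quad \rho\text{ an indecomposable representation of }\Ga_\la,
\]
with two pairs omitted for each vertex of the quiver. The stabilizer $\Ga_\la$ is infinite cyclic or infinite dihedral, so its representations are known. The result covers every closed surface except the spheres with at most four punctures, every algebra of \cite{ES} with more than six simple modules, and the local algebras of quaternion type in Example \ref{eg:local}. It does not cover characteristic $2$, so it says nothing about blocks with quaternion defect groups.

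The method comes from the continuous Frobenius categories of Igusa and Todorov \cite{IT}. Their objects are pairs $(V,d)$, where $V$ is a representation of the circle over a discrete valuation ring and $d^2$ is the uniformizer. The stable category has an object $E(x,y)$ for each chord of the circle, that is, for each geodesic in the hyperbolic plane \cite{IT2}. The construction uses only the cyclic order on the circle, so $\Ga$ acts on it.

We also borrow from other sources. Punctures are treated as cone points of order two in \cite{AP} and, for one puncture in a disk, in \cite{IT3}. Counting summands by ranks attached to rectangles is a method from persistent homology \cite{CSGO}, \cite{BBF}, and in our setting the count is a geodesic current in the sense of \cite{Bo}. The known relation with Fukaya categories of surfaces with boundary \cite{DK}, \cite{Ch} served as a guide but is not used.

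In Section \ref{sec0} we collect some facts about Fuchsian groups and define the coefficient systems $\rho$.

In Section \ref{sec1} we define the equivariant Frobenius category. We construct an object $L(\rho)$ for every finite system $\rho$ and compute the morphisms between these objects.

In Section \ref{sec2} we prove that the objects $L(\rho)$ are closed under cones. Thus they form a triangulated category $\cC_\Ga$ whose indecomposable objects are known. This is the main step. The cone is supported on a locally finite invariant set of geodesics, and cocompactness forces these geodesics to be axes.

In Section \ref{sec3} we find a cluster tilting object in $\cC_\Ga$, compute its endomorphism algebra and deduce the classification.

\setcounter{section}{-1}

\section{Some remarks on Fuchsian groups}\label{sec0}

Throughout, $K$ is an algebraically closed field of characteristic not $2$, and $\Ga$ is a discrete cocompact group of orientation preserving isometries of $\HH^2$. We identify $\partial\HH^2$ with $S^1=\RR/2\pi\ZZ$, oriented counterclockwise. A geodesic is written as its pair of endpoints $(x,y)$ with $x<y<x+2\pi$. Geodesics are not oriented, so $(x,y)$ and $(y,x+2\pi)$ are the same geodesic. We write $\la\pitchfork\mu$ if $\la$ and $\mu$ cross.

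\begin{definition}
A triple of geodesics is \emph{ordered} if its members can be written as $(x,y),(x',y'),(x'',y'')$ with
\[
x\le x'\le x''<y\le y'\le y''<x+2\pi.
\]
\end{definition}

An \emph{axis} is a geodesic $\la$ whose stabilizer $\Ga_\la$ is infinite. We use the following standard facts \cite{Be}. The group $\Ga_\la$ is either generated by a translation, or is infinite dihedral and generated by two half-turns. There are countably many axes, and distinct axes have no common endpoint. The orbit of an axis is \emph{locally finite}: every compact set of geodesics contains only finitely many of its members. If $\la\pitchfork\mu$, then $\Ga_\la\cap\Ga_\mu$ is trivial or is generated by the half-turn about the crossing point.

\begin{lemma}\label{lem:axes}
A locally finite $\Ga$-invariant set of geodesics is a finite union of orbits of axes.
\end{lemma}

\begin{proof}
Choose a compact set $C\subset\HH^2$ with $\Ga C=\HH^2$. Only finitely many geodesics of the set meet $C$, so there are finitely many orbits. Given $\la$ in the set, choose points $z_n\in\la$ tending to infinity and $\gamma_n\in\Ga$ with $\gamma_nz_n\in C$. There are infinitely many distinct $\gamma_n$ but only finitely many distinct $\gamma_n\la$. So $\Ga_\la$ is infinite.
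\end{proof}

\begin{definition}
A \emph{system} $\rho$ is a family of vector spaces $\rho_\la$, one for each axis, with an action of $\Ga$ by linear maps $\gamma:\rho_\la\to\rho_{\gamma\la}$. It is \emph{finite} if the $\rho_\la$ are finite dimensional and vanish outside finitely many orbits. We write $\Hom_\Ga$ and $\Ext^1_\Ga$ for morphisms and extensions of systems. Let $\omega$ be the system in which $\omega_\la$ is the character of $\Ga_\la$ with value $1$ on translations and $-1$ on half-turns.
\end{definition}

The category of systems is the product, over the orbits of axes, of the categories of $K\Ga_\la$-modules. Each $K\Ga_\la$ is noetherian, and it is hereditary because $2$ is invertible. A $K\Ga_\la$-module will be regarded as a system supported on the orbit of $\la$.

\begin{remark}\label{rem:list}
The finite dimensional indecomposable $K\Ga_\la$-modules are well known. If $\Ga_\la$ is cyclic, they are the Jordan blocks $J_n(z)$ with $n\ge1$ and $z\in K^*$. If $\Ga_\la$ is dihedral, there are the modules induced from $J_n(z)$ for $z\ne\pm1$, where $z$ and $z^{-1}$ give the same module. In addition, for each $n\ge1$ and each of the four characters of $\Ga_\la$, there is one uniserial module of dimension $n$ with that character as its top.
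\end{remark}

\section{Equivariant representations of the circle}\label{sec1}

In this section we enlarge the Frobenius category of \cite{IT} by allowing representations which are not finitely generated and which carry an action of $\Ga$. Let $R=K[[t]]$. Let $D\subset\RR$ be the set of numbers which do not represent an endpoint of an axis. It is dense in $\RR$.

\subsection{The Frobenius category $\cF^\Ga$}
The following is the definition of \cite[\S1.1]{IT}, with countably many points of the circle removed.

\begin{definition}
A \emph{representation} $V$ consists of $R$-modules $V(x)=V(x+2\pi)$ for $x\in D$ and $R$-linear \emph{structure maps} $V(y)\to V(x)$ for $x\le y$. The structure maps are functorial and $2\pi$-periodic, and $V(x+2\pi)\to V(x)$ is multiplication by $t$. An \emph{equivariant} representation has in addition an action of $\Ga$ by $R$-linear maps $\gamma:V(x)\to V(\gamma x)$ commuting with the structure maps. Here $\gamma$ acts on $\RR$ by any lift of its action on $S^1$.
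\end{definition}

For $a\in\RR$ let $P_a$ be the representation with $P_a(x)=R$ for $a<x\le a+2\pi$ and with identity structure maps in this range. For $a\le b\le a+2\pi$ there is a morphism $P_a\to P_b$ which is $t$ on the arc $(a,b]$ and $1$ on the rest of the circle. If $a\in D$, then $\Hom(P_a,V)=V(a)$. If $a\notin D$ and $M$ is an $R$-module, then
\begin{equation}\label{eq:adj}
\Hom(V,P_a\otimes_RM)=\Hom_R(V_a,M),\qquad V_a:=\varinjlim_{x\downarrow a}V(x).
\end{equation}
Indeed, both sides consist of the compatible families of maps $V(x)\to M$ for $a<x<a+2\pi$. Compatibility with the structure maps which pass over $a$ follows because a full turn is $t$.

\begin{definition}
Let $\cF$ be the category of pairs $N=(V,d)$, where $V$ is a representation and $d$ is an endomorphism of $V$ with $d^2=t$. Morphisms commute with $d$. A sequence is \emph{exact} if it is split exact as a sequence of representations. The category $\cF^\Ga$ is defined in the same way using equivariant representations and equivariant maps.
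\end{definition}

\begin{proposition}
The categories $\cF$ and $\cF^\Ga$ are Frobenius. A morphism is zero in the stable category if and only if it equals $hd+dh$ for a morphism $h$ of (equivariant) representations. The shift is $\Sigma(V,d)=(V,-d)$.
\end{proposition}

\begin{proof}
The argument of \cite[\S\S2.1, 3.4]{IT} uses no finiteness. The functor $V\mapsto V^2=\left(V\oplus V,\left[\begin{smallmatrix}0&t\\1&0\end{smallmatrix}\right]\right)$ is left and right adjoint to the forgetful functor, so $V^2$ is projective and injective. There is a natural exact sequence
\[
(V,d)\xrightarrow{\left[\begin{smallmatrix}d\\1\end{smallmatrix}\right]}V^2\xrightarrow{[-1,\ d]}(V,-d),
\]
and the morphisms out of $V^2$ are the pairs $[h,dh]$. All the statements follow.
\end{proof}

By \cite{H} the stable categories $\sF$ and $\sF^\Ga$ are triangulated. The forgetful functor $\sF^\Ga\to\sF$ is exact, and $\Sigma^2$ is the identity.

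\subsection{The spaces $N(x,y)$ and stalks}
For $x\le y\le x+2\pi$ let $E(x,y)=(P_x\oplus P_y,\sigma)$, where $\sigma$ consists of the morphisms $P_x\to P_y$ and $P_y\to P_{x+2\pi}=P_x$. We identify $E(x,y)$ with $E(y,x+2\pi)$. This object is projective if $y=x$ or $y=x+2\pi$. If $x\le x'$ and $y\le y'$, the morphisms $P_x\to P_{x'}$ and $P_y\to P_{y'}$ give a morphism $E(x,y)\to E(x',y')$. It is called \emph{basic} if $x'<y$ and $y'<x+2\pi$. Otherwise it factors through a projective object.

\begin{lemma}[{\cite[\S3.1]{IT}}]\label{lem:basic}
Let $c,c',c''$ be geodesics with endpoints in $D$. The space $\sF(E(c),E(c'))$ has the basic morphism as a basis if there is one, and is zero otherwise. A composite of basic morphisms $E(c)\to E(c')\to E(c'')$ is basic if $(c,c',c'')$ is ordered, and is zero in $\sF$ otherwise.\qed
\end{lemma}

For $N=(V,d)$ and $x\le y\le x+2\pi$ in $D$ we put
\[
N(x,y):=\sF(E(x,y),N)=\ker(d-\sigma)/\im(d+\sigma).
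\]
On the right, $d$ and $\sigma$ act on $V(x)\oplus V(y)$, and $\sigma$ consists of the two structure maps. We have maps $N(x',y')\to N(x,y)$ for $x\le x'$, $y\le y'$, and these compose functorially. If $N$ is equivariant, then $\gamma\in\Ga$ carries $N(c)$ to $N(\gamma c)$, compatibly with these maps.

\begin{lemma}\label{lem:MV}
We have $N(x,x)=0=N(x,x+2\pi)$. If $x\le x'\le y\le y'\le x+2\pi$, then elements of $N(x',y)$ and $N(x,y')$ with the same image in $N(x,y)$ come from a common element of $N(x',y')$.
\end{lemma}

\begin{proof}
The first statement holds by projectivity. For the second, the sequence
\[
E(x,y)\xrightarrow{\left[\begin{smallmatrix}1\\-1\end{smallmatrix}\right]}E(x',y)\oplus E(x,y')\xrightarrow{[1,\ 1]}E(x',y')
\]
is split exact on representations, so it gives a triangle in $\sF$.
\end{proof}

\begin{definition}
The \emph{stalk} of $N$ at an axis $\la=(a,b)$ is
\[
N_\la:=\varinjlim_{x\downarrow a,\ y\downarrow b}N(x,y).
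\]
The colimit is taken over $a<x<b<y<a+2\pi$. If $N$ is equivariant, its stalks form a system $N_\bullet$.
\end{definition}

Filtered colimits are exact. So $N_\la$ is $\ker(d-\sigma)/\im(d+\sigma)$, computed on $V_a\oplus V_b$, and stalks take triangles to long exact sequences. The map $(u,v)\mapsto(u,-v)$ identifies $(\Sigma N)(x,y)$ with $N(x,y)$. This identification changes sign when the two endpoints are exchanged. Therefore
\begin{equation}\label{eq:shift}
(\Sigma N)_\bullet\cong N_\bullet\otimes\omega .
\end{equation}

\subsection{The objects $L(\rho)$}
For a system $I$ we define
\[
J(I):=\prod_{\la}\Sigma E(\la)\otimes_R\Hom_K(R,I_\la).
\]
The product runs over all axes. The group $\Ga$ permutes the factors, so $J(I)$ is an object of $\cF^\Ga$.

\begin{lemma}\label{lem:J}
For $N\in\cF$ we have $\sF(N,J(I))=\prod_\la\Hom_K(N_\la,I_\la)$. If $I$ is an injective system and $N\in\cF^\Ga$, then $\sF^\Ga(N,J(I))=\Hom_\Ga(N_\bullet,I)$. These identifications are natural and compatible with each other.
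\end{lemma}

\begin{proof}
Let $N=(V,d)$, and put $W_\la=V_a\oplus V_b$ for $\la=(a,b)$. By \eqref{eq:adj}, a morphism of representations $V\to J(I)$ is a family $\theta$ of $K$-linear maps $W_\la\to I_\la$. It is equivariant if and only if $\theta$ is a morphism of systems. Composition with the endomorphism of $J(I)$ replaces $\theta$ by $-\theta\sigma$. So the stable morphisms are the $\theta$ with $\theta(d+\sigma)=0$, modulo those of the form $\theta'(d-\sigma)$. The lemma follows because $\Hom_K(-,I_\la)$ is exact, and so is $\Hom_\Ga(-,I)$ when $I$ is injective.
\end{proof}

\begin{definition}
Let $\rho$ be a finite system. Choose an injective resolution $0\to\rho\to I^0\to I^1\to0$ and define $L(\rho)$ by a triangle
\[
L(\rho)\to J(I^0)\to J(I^1)\to\Sigma L(\rho)
\]
in $\sF^\Ga$. The first morphism corresponds to a morphism of systems $\varepsilon:L(\rho)_\bullet\to\rho$.
\end{definition}

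\begin{proposition}\label{prop:L}
Let $\rho$ be a finite system.
\begin{enumerate}
\item For every $N\in\cF^\Ga$ there is an exact sequence
\[
0\to\Ext^1_\Ga(N_\bullet\otimes\omega,\rho)\to\sF^\Ga(N,L(\rho))\xrightarrow{\ \varphi\mapsto\varepsilon\varphi_\bullet\ }\Hom_\Ga(N_\bullet,\rho)\to0 .
\]
\item We have $L(\rho)(c)=\prod_{\la\pitchfork c}\rho_\la$. For a basic morphism, the map $L(\rho)(x',y')\to L(\rho)(x,y)$ is the identity on those $\rho_\la$ for which $\la$ has one endpoint in the arc $(x',y)$ and the other in the arc $(y',x+2\pi)$. All other components of the image are zero.
\item For an axis $\mu$ we have $L(\rho)_\mu=\rho_\mu\oplus\bigoplus_{\la\pitchfork\mu}\rho_\la$, and $\varepsilon_\mu$ is the projection to $\rho_\mu$. The second summand is a finitely generated projective $K\Ga_\mu$-module. The class of $(w^\la)\in L(\rho)(c)$ consists of the components $w^\la$ for which $(c,\la,\mu)$ is ordered.
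\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply $\sF^\Ga(N,-)$ to the defining triangle and use Lemma \ref{lem:J} and \eqref{eq:shift}.

(2) In the same way, $\sF(E(c),L(\rho))=\prod_\la\Hom_K(E(c)_\la,\rho_\la)$, the identification being given by $\varepsilon$. By Lemma \ref{lem:basic}, $E(c)_\la$ is $K$ if $\la\pitchfork c$ and is zero otherwise. By the same lemma, $E(x,y)_\la\to E(x',y')_\la$ preserves the basic generators if $\la=(a,b)$ with $a<x\le x'<b<y\le y'<a+2\pi$, and is zero otherwise.

(3) Let $\mu=(a,b)$ and $c=(x,y)$, and take $a<x_1<x<b<y_1<y<a+2\pi$. By (2), the image of $(w^\la)$ in $L(\rho)(x_1,y_1)$ retains the $\la$ with endpoints in the arcs $(x,y_1)$ and $(y,x_1+2\pi)$. These arcs have disjoint closures, so only finitely many such $\la$ have $\rho_\la\ne0$. For $x_1,y_1$ close to $a,b$, the ones which remain have endpoints in $(x,b]$ and $(y,a+2\pi]$. This means that $(c,\la,\mu)$ is ordered. Such a $\la$ equals or crosses $\mu$, since distinct axes share no endpoint. Conversely, each axis which equals or crosses $\mu$ satisfies this condition when $c$ is close to $\mu$. This gives the description of the stalk and of $\varepsilon_\mu$.

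By local finiteness, the $\la\pitchfork\mu$ with $\rho_\la\ne0$ form finitely many $\Ga_\mu$-orbits. Each orbit contributes a module induced from $\Ga_\la\cap\Ga_\mu$, a group of order at most two. Such a module is projective.
\end{proof}

By (1) and (3), a morphism $\varphi:L(\rho)\to L(\rho')$ has a \emph{matrix}. This is the equivariant family of linear maps $\varphi_{\mu\la}:\rho_\la\to\rho'_\mu$, for $\la=\mu$ or $\la\pitchfork\mu$, which describes $\varepsilon\varphi_\bullet$. Every such equivariant family occurs. Matrices compose by the rule of the continuous cluster category.

\begin{corollary}\label{cor:comp}
For $\varphi:L(\rho)\to L(\rho')$ and $\psi:L(\rho')\to L(\rho'')$ we have
\[
(\psi\varphi)_{\nu\la}=\sum_{\mu:\ (\la,\mu,\nu)\text{ ordered}}\psi_{\nu\mu}\varphi_{\mu\la}.
\]
\end{corollary}

\begin{proof}
By Proposition \ref{prop:L}(3), for $w\in L(\rho)(c)$ we have $(\varphi w)^\mu=\sum\varphi_{\mu\la}w^\la$, summed over the $\la$ with $(c,\la,\mu)$ ordered. Given $\la$ and $\nu$, choose $c$ with $(c,\la,\nu)$ ordered, and apply this formula twice to an element $w$ concentrated at $\la$. The triples $(c,\la,\mu)$ and $(c,\mu,\nu)$ are both ordered if and only if $(\la,\mu,\nu)$ is.
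\end{proof}

\section{The triangulated category $\cC_\Ga$}\label{sec2}

We now show that a cone of a morphism between objects $L(\rho)$ is again such an object. The geodesics of the cone are in general different from the given ones. We locate them by measuring the ranks of the maps $N(x',y')\to N(x,y)$.

\subsection{The category $\cC_\Ga$ and tame objects}

\begin{definition}
The \emph{Fuchsian cluster category} $\cC_\Ga$ is the full subcategory of $\sF^\Ga$ of objects isomorphic to $L(\rho)$ for a finite system $\rho$.
\end{definition}

\begin{theorem}\label{thm:C}
The category $\cC_\Ga$ is a triangulated subcategory of $\sF^\Ga$. It is Hom-finite and Krull--Schmidt. The assignment $\rho\mapsto L(\rho)$ is a bijection on isomorphism classes and preserves direct sums, and $\Sigma L(\rho)\cong L(\rho\otimes\omega)$.
\end{theorem}

The proof is given at the end of this section. Let $\cC'$ be the triangulated subcategory of $\sF^\Ga$ generated by $\cC_\Ga$.

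\begin{definition}
A \emph{box} is a set of geodesics $B=[a_0,a_1]\times[b_0,b_1]$, where $a_0<a_1<b_0<b_1<a_0+2\pi$ lie in $D$. We put
\[
m_B(N):=\im\big(N(b_0,a_0+2\pi)\to N(a_1,b_1)\big).
\]
We call $N$ \emph{tame} if every $m_B(N)$ is finite dimensional and every stalk $N_\la$ is a finitely generated $K\Ga_\la$-module.
\end{definition}

The space $m_B(N)$ does not depend on the order of the two arcs. If $x<x'<y<y'<x+2\pi$, then the image of $N(x',y')\to N(x,y)$ is $m_B(N)$ for a box $B$. Proposition \ref{prop:L}(2) gives $m_B(L(\rho))=\bigoplus_{\la\in B}\rho_\la$.

\begin{lemma}
Every object of $\cC'$ is tame.
\end{lemma}

\begin{proof}
The objects $L(\rho)$ are tame, and $\Sigma$ preserves tameness. Let $N'\to N\to N''$ be part of a triangle with $N',N''$ tame. The stalks of $N$ are finitely generated because $K\Ga_\la$ is noetherian. Given a box $B$, choose $c=(x,y)$ with $a_1<x<b_0$ and $b_1<y<a_0+2\pi$. The kernel $U$ of $N(b_0,a_0+2\pi)\to N''(c)$ has finite codimension. The image of $U$ in $N(c)$ comes from $N'(c)$, and $N'(c)\to N'(a_1,b_1)$ has finite rank. So $m_B(N)$ is finite dimensional.
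\end{proof}

\begin{lemma}\label{lem:add}
Cut a box $B$ into $B''=[a_0,u]\times[b_0,b_1]$ and $B'=[u,a_1]\times[b_0,b_1]$. Then there is a natural exact sequence
\[
0\to m_{B'}(N)\to m_B(N)\to m_{B''}(N)\to0.
\]
\end{lemma}

\begin{proof}
The first map is an inclusion of subspaces of $N(a_1,b_1)$. The second is induced by $N(a_1,b_1)\to N(u,b_1)$ and is onto by definition. The composite is zero, because $N(b_0,u+2\pi)\to N(u,b_1)$ factors through $N(u,u+2\pi)=0$.

Suppose that $\xi\in N(b_0,a_0+2\pi)$ maps to zero in $N(u,b_1)$. By Lemma \ref{lem:MV} and $N(b_1,b_1)=0$, its image in $N(u,a_0+2\pi)$ comes from some $\eta\in N(b_1,a_0+2\pi)$. The image of $\eta$ in $N(a_1,b_1)$ is zero, again since $N(b_1,b_1)=0$. So we may subtract the image of $\eta$ from $\xi$ and assume that $\xi$ maps to zero in $N(u,a_0+2\pi)$. By Lemma \ref{lem:MV} and $N(u,u+2\pi)=0$, the element $\xi$ then comes from $N(b_0,u+2\pi)$. Hence its image lies in $m_{B'}(N)$.
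\end{proof}

By symmetry, the same holds when the second arc is cut. So $\dim m_B(N)$ is additive when $B$ is divided into a grid of boxes. In particular it is monotone in $B$.

\subsection{Support and multiplicities}
Let $N\in\cF^\Ga$ be tame.

\begin{definition}
The \emph{support} of $N$ is the set of geodesics $\la$ such that $m_B(N)\ne0$ for every box $B$ which has $\la$ in its interior.
\end{definition}

\begin{lemma}\label{lem:supp}
The support of $N$ is a finite union of orbits of axes. If a box $B$ misses the support, then $m_B(N)=0$.
\end{lemma}

\begin{proof}
Suppose that $r$ members of the support lie in the interior of $B$. Divide $B$ into a grid so that they lie in the interiors of distinct cells. Then $r\le\dim m_B(N)$. So the support is locally finite. It is $\Ga$-invariant, and Lemma \ref{lem:axes} applies.

If $B$ misses the support, then $B$ is covered by the interiors of boxes $B'$ with $m_{B'}(N)=0$. By compactness, each cell of a sufficiently fine grid lies in such a $B'$. So $m_B(N)=0$.
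\end{proof}

Since the corners of a box lie in $D$, no axis lies on the boundary of a box. Let $\la$ be an axis. We say that $B$ \emph{isolates} $\la$ if $\la\in B$ and $B$ contains no other member of the support. By Lemmas \ref{lem:add} and \ref{lem:supp}, shrinking such a box around $\la$ has the following effect. Increasing $a_0$ or $b_0$ does not change the subspace $m_B(N)\subseteq N(a_1,b_1)$. Decreasing $a_1$ or $b_1$ maps it isomorphically onto the new subspace. So $m_B(N)\to N_\la$ is injective, and its image does not depend on $B$.

\begin{definition}
This image is the \emph{multiplicity space} $m_\la(N)\subseteq N_\la$. These spaces form a finite subsystem $m(N)\subseteq N_\bullet$, which is functorial in $N$.
\end{definition}

The support of $N$ is the set of axes with $m_\la(N)\neq0$. For $N=L(\rho)$ the map $\varepsilon$ identifies $m(N)$ with $\rho$.

\begin{lemma}\label{lem:retract}
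The subsystem $m(N)$ is a direct summand of $N_\bullet$.
\end{lemma}

\begin{proof}
Let $\la=(a,b)$, and let $z$ generate the translations in $\Ga_\la$, with $b$ as its attracting fixed point. We claim that $m_\la(N)$ is the torsion submodule of the $K[z^{\pm1}]$-module $N_\la$. It is torsion because it is finite dimensional.

Conversely, let $U\subseteq N_\la$ be a finite dimensional subspace with $zU=U$. It lies in the image of some $N(x,y)$, and hence in the image of $N(z^nx,z^ny)$ for every $n\in\ZZ$. As $n\to+\infty$, both $z^nx$ and $z^ny$ tend to $b$. As $n\to-\infty$, they tend to $a$ and $a+2\pi$. Let $B$ isolate $\la$ and let $u\in U$. After decreasing $a_1$ and $b_1$, it follows that $u$ comes from an element of $N(b_0,b_1)$ and also from an element of $N(a_1,a_0+2\pi)$. After decreasing them further, these two elements agree in $N(a_1,b_1)$. By Lemma \ref{lem:MV}, $u$ comes from $N(b_0,a_0+2\pi)$. So $u\in m_\la(N)$, which proves the claim.

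Since $N_\la$ is finitely generated over the principal ideal domain $K[z^{\pm1}]$, there is a $K[z^{\pm1}]$-linear retraction onto $m_\la(N)$. If $\Ga_\la$ is dihedral, we average it over $\Ga_\la/\langle z\rangle$.
\end{proof}

\begin{lemma}\label{lem:iso}
A morphism $\varphi:N\to N'$ in $\cC'$ is an isomorphism if $m(\varphi)$ is.
\end{lemma}

\begin{proof}
The two objects have the same support. Any box can be divided into a grid whose cells each contain at most one member of it. So, by Lemmas \ref{lem:add} and \ref{lem:supp}, $m_B(\varphi)$ is an isomorphism for every $B$.

For an axis $\la=(a,b)$, choose strictly decreasing sequences $x_i\downarrow a$ and $y_i\downarrow b$. Then $N_\la$ is the colimit of the images of $N(x_i,y_i)\to N(x_{i+1},y_{i+1})$, and these images have the form $m_B(N)$. So $\varphi_\bullet$ is an isomorphism. By \eqref{eq:shift}, so is $(\Sigma\varphi)_\bullet$. Thus the cone $Z$ of $\varphi$ and its shift have zero stalks. By Proposition \ref{prop:L}(1), every morphism from $Z$ to a shift of an object $L(\rho)$ is zero. These objects generate $\cC'$, which contains $Z$. So $Z=0$.
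\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $N\in\cC'$ and $\rho=m(N)$. Lemma \ref{lem:retract} gives a retraction $N_\bullet\to\rho$. By Proposition \ref{prop:L}(1), it equals $\varepsilon\varphi_\bullet$ for some $\varphi:N\to L(\rho)$. Then $m(\varphi)$ is an isomorphism, and therefore so is $\varphi$. Thus $\cC'=\cC_\Ga$, and every object is isomorphic to $L(m(N))$.

Hom-finiteness follows from Proposition \ref{prop:L}(1) and (3). The additive functor $m$ from $\cC_\Ga$ to finite systems is dense, is full by the same proposition, and reflects isomorphisms. So it induces a bijection on isomorphism classes which preserves direct sums, and $\End(N)$ is local whenever $\End(m(N))$ is. The formula for $\Sigma$ follows from \eqref{eq:shift}, since $m_\la$ is the torsion part of the stalk.
\end{proof}

\section{Weighted surface algebras}\label{sec3}

Weighted surface algebras and their Fuchsian groups are defined here. We state the classification of their modules and then derive it from Theorem \ref{thm:C}.

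\subsection{The algebra $\Lambda$ and its tiling}
We follow \cite{ES}, but allow any number of vertices. Let $Q$ be a finite connected quiver in which exactly two arrows start and two arrows end at each vertex. Let $\bar\al$ be the other arrow with the same source as $\al$. Let $f$ be a permutation of the arrows such that $f^3=1$ and $f\al$ starts where $\al$ ends. Put $g\al=\overline{f\al}$. Choose integers $m_\al\ge1$ and scalars $c_\al\in K^*$ which are constant on $g$-orbits. Let $n_\al$ be the size of the $g$-orbit of $\al$, and put $v_\al=m_\al n_\al$. We assume that
\begin{equation}\label{eq:hyp}
v_\al\ge3\quad\text{and}\quad v_\al+v_{f\al}+v_{f^2\al}>9\qquad\text{for all }\al.
\end{equation}
The first inequality is part of the definition in \cite{ES}. The second is then automatic if $Q$ has more than six vertices (Remark \ref{rem:hyp}).

Paths are composed from left to right, and modules are finite dimensional left modules. Let $A_\al$ and $B_\al$ be the paths $\al\cdot g\al\cdot g^2\al\cdots$ of lengths $v_\al-1$ and $v_\al$.

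\begin{definition}
The \emph{weighted surface algebra} is
\[
\Lambda=KQ\big/\big(\al\cdot f\al-c_{\bar\al}A_{\bar\al},\ \ \al\cdot f\al\cdot gf\al\ :\ \al\in Q_1\big).
\]
\end{definition}

The algebra $\Lambda$ is symmetric of dimension $\sum_\al v_\al$, and its socle is spanned by the cycles $B_\al$. See \cite{ES}, and \cite{ES2}, \cite{E} for quivers with two vertices or one. Over a basic self-injective algebra, an indecomposable module is nonprojective if and only if it is annihilated by the socle. So we must classify the modules over $\Lambda/\soc\Lambda$.

For each $f$-orbit take an oriented triangle with corners $\al,f\al,f^2\al$. Label its sides so that counterclockwise rotation about the corner $\al$ leads from the side labeled by the source of $\al$ to the side labeled by its target. If $f\al=\al$, divide the triangle by its rotation of order three. Gluing sides with equal labels gives a closed oriented surface, in which the corners around a vertex are $\al,g\al,g^2\al,\dots$. We make this vertex a cone point of order $2m_\al$, and we make the center of each divided triangle a cone point of order $3$. The resulting orbifold has Euler characteristic
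\begin{equation}\label{eq:euler}
\chi=\frac12\sum_{\al\in Q_1}\Big(\frac1{v_\al}-\frac13\Big)<0 .
\end{equation}

From now on $\Ga$ is the fundamental group of this orbifold. The universal cover is a triangulated plane, with valence $2v_\al\ge6$ at the vertex of a corner lying over $\al$. The metric in which all triangles are equilateral and Euclidean is CAT(0), so the triangulation is simplicial. It is therefore the nerve of a circle packing which fills the Euclidean or the hyperbolic plane and is unique up to conformal automorphism \cite[Theorem 4.3]{St}. By uniqueness $\Ga$ acts on the packing, and by \eqref{eq:euler} the plane is hyperbolic. Joining the centers of tangent circles, we realize $\Ga$ as a cocompact Fuchsian group which preserves a tiling of $\HH^2$ by geodesic triangles. It acts freely on edges and on corners. The orbits of edges are the vertices of $Q$, and the orbits of corners are the arrows.

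The half-turn about each vertex of the tiling lies in $\Ga$. So the geodesic which contains an edge is a union of edges. We call such a geodesic a \emph{wall}. The stabilizer of a wall is generated by the half-turns about two adjacent vertices, and it permutes the edges of the wall simply transitively. Thus walls are axes, and their orbits correspond to the vertices of $Q$.

Crossing walls $\ell,\ell'$ meet at a vertex. We say that $(\ell,\ell')$ has \emph{type} $[\al,j]$ if counterclockwise rotation from $\ell$ to $\ell'$ passes through the corners $\al,g\al,\dots,g^{j-1}\al$. The types with $1\le j<v_\al$ correspond bijectively to the $\Ga$-orbits of ordered pairs of crossing walls.

\begin{lemma}\label{lem:xi}
There are scalars $\xi_\al\in K^*$ such that $2\xi_\al\xi_{f\al}\xi_{f^2\al}=c_\beta\,\xi(B_\beta)$ for all arrows $\al,\beta$. Here $\xi$ is extended multiplicatively to paths.
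\end{lemma}

\begin{proof}
On the torus with coordinates $\xi_\al$ and $\kappa$, consider the characters $\xi_\al\xi_{f\al}\xi_{f^2\al}/\kappa$, one for each $f$-orbit $\Delta$, and $\xi(B_\beta)/\kappa$, one for each $g$-orbit $p$. Since $K$ is algebraically closed, multiplicatively independent characters take any prescribed nonzero values. We need the values $1/2$ and $1/c_\beta$, so it suffices to prove independence.

Take a relation with exponents $x_\Delta$ and $-y_p$. The exponent of $\xi_\al$ gives $3x_\Delta/|\Delta|=m_\al y_p$ for $\al\in\Delta\cap p$. Since $Q$ is connected, all these numbers have a common value $\theta$. The exponent of $\kappa$ gives $\sum x_\Delta=\sum y_p$, that is, $\theta\sum_\al(1/3-1/v_\al)=0$. So $\theta=0$ by \eqref{eq:euler}.
\end{proof}

We fix such scalars.

\begin{definition}\label{def:F}
Let $\la$ be an axis and $\rho$ a finite dimensional $K\Ga_\la$-module. Let $F(\la,\rho)$ be the space of $\Ga_\la$-equivariant functions $u$ from the set of walls which equal or cross $\la$ to $\rho$. The idempotent of a vertex of $Q$ acts by restricting $u$ to the corresponding orbit of walls. An arrow acts by
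\[
(\al u)(\ell)=\xi_\al\sum_{\ell'}u(\ell'),
\]
summed over the walls $\ell'$ such that $(\ell,\ell')$ has type $[\al,1]$ and $(\ell,\ell',\la)$ is ordered.
\end{definition}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}. Consider the pairs $(\la,\rho)$, where $\la$ is an axis of $\Ga$ and $\rho$ is a finite dimensional indecomposable $K\Ga_\la$-module, up to isomorphism. Omit the pairs in which $\la$ is a wall and $\rho$ is the trivial module $K$ or $\omega_\la$. There is a bijection $(\la,\rho)\mapsto M(\la,\rho)$ from the $\Ga$-orbits of the remaining pairs to the isomorphism classes of indecomposable nonprojective $\Lambda$-modules.

If $\la$ is not a wall, then $M(\la,\rho)=F(\la,\rho)$. If $\la$ is a wall, then $M(\la,\rho)$ maps onto $F(\la,\rho)$ with kernel $\Ext^1_{K\Ga_\la}(\omega_\la,\rho)$, and this kernel is zero unless the translations act unipotently on $\rho$.
\end{theorem}

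The possible $\rho$ are listed in Remark \ref{rem:list}. We prove the theorem in the next two subsections.

\subsection{The cluster tilting object $T$}
For a vertex $i$ of $Q$, let $T_i=L(K_i)$, where $K_i$ is the system given by the trivial module on the corresponding orbit of walls. Put $T=\bigoplus T_i$ and $H=\cC_\Ga(T,-)$. Let $\rho$ be a finite dimensional $K\Ga_\la$-module. By Proposition \ref{prop:L}(3), the stalk $T_\la$ is the permutation module on the walls which equal or cross $\la$. So Proposition \ref{prop:L}(1) gives $HL(\rho)=F(\la,\rho)$ if $\la$ is not a wall. If $\la$ is a wall, it gives an exact sequence
\begin{equation}\label{eq:H}
0\to\Ext^1_{K\Ga_\la}(\omega_\la,\rho)\to HL(\rho)\to F(\la,\rho)\to0.
\end{equation}

\begin{lemma}\label{lem:ct}
An object $X$ of $\cC_\Ga$ satisfies $H\Sigma X=0$ if and only if $X\in\add T$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:C} we may assume that $X=L(\rho)$ for an indecomposable $K\Ga_\la$-module $\rho$. Then $\Sigma X=L(\rho\otimes\omega)$.

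Suppose that $\la$ is not a wall. Then it crosses a wall $\ell$ at an interior point of an edge. So $\Ga_\la\cap\Ga_\ell$ is trivial, and $F(\la,\rho\otimes\omega)\ne0$.

Suppose that $\la$ is a wall. Each half-turn $s\in\Ga_\la$ is centered at a vertex, and it stabilizes the other walls through that vertex. So $F(\la,\rho\otimes\omega)=0$ if and only if no such $s$ has a nonzero fixed vector in $\rho\otimes\omega$. This says that every $s$ acts as the identity on $\rho$, that is, $\rho=K$. In that case the first term of \eqref{eq:H} for $\rho\otimes\omega$ is $H^1(\Ga_\la,K)$, which is zero because $\Ga_\la$ is generated by involutions.
\end{proof}

Let $\Lambda'$ be the algebra $\End(T)$, with morphisms multiplied from left to right. Then $H$ takes values in left $\Lambda'$-modules.

\begin{proposition}\label{prop:equiv}
The functor $H$ induces an equivalence $\cC_\Ga/[\Sigma T]\simeq\md\Lambda'$, and $\Lambda'$ is self-injective.
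\end{proposition}

\begin{proof}
Given $X$, complete a right $\add T$-approximation to a triangle $T'\to T''\to X\to\Sigma T'$. Then $H\Sigma T'=0$, so $T'\in\add T$. For an object $T$ with $\Hom(T,\Sigma T)=0$, the functor $\Hom(T,-)$ induces an equivalence from the category of cones of morphisms in $\add T$, modulo the maps factoring through $\add\Sigma T$, to the finitely presented modules \cite[Proposition 6.2]{IY}. This proves the first statement.

Since $\Sigma^{-1}=\Sigma$, we have $H\Sigma^{-1}T''=0$. So $H\Sigma^{-1}X$ embeds in the projective module $HT'$. As $X$ is arbitrary, every $\Lambda'$-module embeds in a projective module. Hence $\Lambda'$ is self-injective.
\end{proof}

\subsection{The endomorphism algebra of $T$}

\begin{lemma}\label{lem:mult}
The algebra $\Lambda'/\soc\Lambda'$ is the algebra of matrices of endomorphisms of $T$. It has a basis consisting of the vertex idempotents and the characteristic functions $[\al,j]$ of the types. The product $[\al,i][\beta,j]$ is zero except in the following cases:
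\[
[\al,i][g^i\al,j]=[\al,i+j]\ \text{ if }i+j<v_\al,\qquad [\al,1][f\al,1]=2\,[\bar\al,v_{\bar\al}-1].
\]
\end{lemma}

\begin{proof}
The endomorphisms with zero matrix form a two-sided ideal, by Corollary \ref{cor:comp}. By \eqref{eq:H}, this ideal meets each $HT_i$ in the one-dimensional space $\Ext^1_{K\Ga_\ell}(\omega_\ell,K)$. Since $HT_i$ is indecomposable and injective, this space is its socle. This proves the first two statements.

By Corollary \ref{cor:comp}, the entry of $[\al,i][\beta,j]$ at $(\ell,\ell'')$ is the number of walls $\ell'$ such that $(\ell,\ell')$ has type $[\al,i]$, $(\ell',\ell'')$ has type $[\beta,j]$, and $(\ell,\ell',\ell'')$ is ordered. Three such walls cross pairwise. If they pass through one vertex, then $\beta=g^i\al$ and $i+j<v_\al$, the pair $(\ell,\ell'')$ has type $[\al,i+j]$, and this pair determines $\ell'$. Otherwise the three walls bound a triangle.

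We claim that such a triangle is a single tile. Let $k(p)$ be the number of its tiles at a vertex $p$. Euler's formula gives
\[
\sum_{p\text{ interior}}(6-k(p))+\sum_{p\text{ on the boundary}}(3-k(p))=6 .
\]
Each of the three corners contributes at most $2$. Any other vertex, of valence $2v$, contributes $6-2v\le0$ or $3-v\le0$. So the corners have $k=1$ and all other vertices have $v=3$. Suppose that there is more than one tile. The tile at a corner then has an interior edge $p_1p_2$. Let $p_1p_2p_3$ be the other tile on this edge. The vertices $p_1,p_2$ are not corners. Nor is $p_3$, since otherwise $k(p_1)=2$. So all three vertices of this tile have $v=3$, contrary to \eqref{eq:hyp}. This proves the claim.

In the Klein model, three pairwise crossing geodesics are ordered exactly when the counterclockwise Euclidean angles from $\ell$ to $\ell'$, from $\ell'$ to $\ell''$ and from $\ell''$ to $\ell$ add up to $\pi$. For the sides of a tile, this means that these are the interior angles. So the three pairs have types $[\al,1]$, $[f\al,1]$ and $[f^2\al,1]$. Since $gf^2\al=\bar\al$, the pair $(\ell,\ell'')$ has type $[\bar\al,v_{\bar\al}-1]$. Conversely, a pair of this type borders exactly two such tiles. They are exchanged by the half-turn about $\ell\cap\ell''$ and give two different walls $\ell'$. Since $f\al\ne g\al$, the two cases never contribute to the same product.
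\end{proof}

\begin{proposition}\label{prop:iso}
The assignment $\al\mapsto\xi_\al[\al,1]$ defines an isomorphism $\Lambda/\soc\Lambda\cong\Lambda'/\soc\Lambda'$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:mult}, the assignment defines a surjection from $KQ$ which kills the paths $B_\al$ and $\al\cdot f\al\cdot gf\al$. Since $B_{\bar\al}=A_{\bar\al}\cdot f^2\al$, Lemma \ref{lem:xi} gives $2\xi_\al\xi_{f\al}=c_{\bar\al}\,\xi(A_{\bar\al})$. So the surjection also kills $\al\cdot f\al-c_{\bar\al}A_{\bar\al}$. Finally, $|Q_1|=2|Q_0|$, so both algebras have dimension $\sum v_\al-|Q_0|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:C}, the indecomposable objects of $\cC_\Ga$ correspond to the orbits of all pairs $(\la,\rho)$. The omitted pairs give the objects $T_i$ and $\Sigma T_i$. By Proposition \ref{prop:equiv}, $H$ maps the other objects bijectively to the indecomposable nonprojective $\Lambda'$-modules. These are the indecomposable modules over $\Lambda'/\soc\Lambda'$. By Proposition \ref{prop:iso}, they are the indecomposable nonprojective $\Lambda$-modules.

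We put $M(\la,\rho)=HL(\rho)$. By Corollary \ref{cor:comp}, the arrows act on $F(\la,\rho)$ as in Definition \ref{def:F}. The statement about walls follows from \eqref{eq:H}. Indeed, if the translations do not act unipotently on the indecomposable module $\rho$, then their generator does not have the eigenvalue $1$, and the Ext group vanishes.
\end{proof}

\subsection{Closed surfaces}
We apply the theorem to cluster categories and work out a local example.

\begin{corollary}
Let $S$ be a closed oriented surface with at least one puncture which is not a sphere with at most four punctures. Let $\Ga$ be the fundamental group of the orbifold obtained by making each puncture a cone point of order two. Then the indecomposable objects of the cluster category $\cC_S$ correspond bijectively to the $\Ga$-orbits of all pairs $(\la,\rho)$. For an ideal triangulation with $n$ arcs, the indecomposable modules over its Jacobian algebra correspond to all but $n$ of these orbits.
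\end{corollary}

\begin{proof}
By \cite{La}, $S$ has a triangulation in which every puncture has valence at least three and every arc has an endpoint of valence at least four. Its Jacobian algebra is a weighted surface algebra with all $m_\al=1$ (\cite{La}, \cite{ES}), and \eqref{eq:hyp} holds. By \cite{LF} and \cite{KY}, the category $\cC_S$ does not depend on the triangulation. By \cite{Am}, each triangulation gives a cluster tilting object $T$ with $n$ summands such that $\cC_S/[\Sigma T]$ is the module category of its Jacobian algebra. Apply Theorem \ref{thm:main} to the first triangulation, and match the omitted pairs with the summands of its $T$ and $\Sigma T$.
\end{proof}

An axis with cyclic stabilizer projects to a closed curve in $S$. An axis with dihedral stabilizer projects to an arc between punctures, and the four characters of the stabilizer play the part of the four taggings of that arc.

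\begin{example}\label{eg:local}
Let $Q$ have one vertex and two loops $x,y$, with weight $m\ge2$ and $c=1$. Then $f$ is the identity, $v=2m$, and $\Lambda$ is the local algebra of quaternion type
\[
K\langle x,y\rangle\big/\big(x^2-(yx)^{m-1}y,\ y^2-(xy)^{m-1}x,\ x^2y,\ y^2x\big)
\]
of dimension $4m$. The group $\Ga$ is the triangle group of type $(3,3,2m)$, and the tiles are equilateral with angles $\pi/2m$.

A wall is crossed by $2m-1$ other walls at each of its two orbits of vertices. Its two characters other than $K$ and $\omega_\la$ therefore give two modules of dimension $2m-1$.

Next let $\la$ contain the long diagonal of a rhombus formed by two tiles. Up to $\Ga_\la$, it crosses one wall at the midpoint of an edge and $2m$ walls at each of two vertices. Its four characters give modules of dimensions $1$, $2m+1$, $2m+1$ and $4m+1$. The first is the simple module.

Finally, suppose that $\Ga_\la$ is cyclic and $\la$ crosses $r$ walls in each period. Then the Jordan blocks $J_n(z)$ give a one-parameter family of modules of dimension $rn$.
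\end{example}

\subsection{The hypotheses}
We close with two remarks on the cases which are left out.

\begin{remark}\label{rem:hyp}
Suppose that all $v_\al\ge3$ but the second condition in \eqref{eq:hyp} fails. Then the universal cover has a tile whose three vertices have valence six. This tile and its three neighbors form a larger triangle, and the half-turn about the midpoint of each side of that triangle lies in $\Ga$. So every tile is a translate of one of these four. It follows that $Q$ has at most twelve arrows, and hence at most six vertices. The tetrahedral algebras of \cite{ES} are of this kind.
\end{remark}

\begin{remark}
The assumption on the characteristic is needed to make $K\Ga_\la$ hereditary, to distinguish $T$ from $\Sigma T$, and to invert the coefficient $2$ in Lemma \ref{lem:mult}. In characteristic $2$ we expect the same list of modules, with the group algebra of the infinite dihedral group replaced by the algebra freely generated by two idempotents. We have not proved this.
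\end{remark}

\end{document}
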